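\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\fl#1{\lfloor#1\rfloor}
\def\cl#1{\lceil#1\rceil}
\def\tail#1{\langle#1\rangle}
\def\sgn{\operatorname{sgn}}
\def\R{\mathcal R}
\def\V{\mathcal V}

\begin{document}

\title[A telescoping proof for binomial double sums]
{A telescoping proof of the Krattenthaler--Schneider theorem
on binomial double sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krattenthaler and Schneider proved that every sum
$$
\sum_{i,j=-n}^{n}|i^sj^t(i^k-j^k)^\beta|\binom{2n}{n+i}\binom{2n}{n+j}
$$
is a linear combination of $\binom{4n}{2n}$, ${\binom{2n}n}^2$,
$4^n\binom{2n}n$ and $16^n$ over the rational functions in~$n$.
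Their argument depends on a two-parameter double sum, which they evaluate by
computer algebra or by double contour integrals. We give a short proof from one
telescoping identity, the binomial theorem and the Chu--Vandermonde sum.
It treats all $\beta$ at once. It also yields the refinements of the theorem
concerning denominators, vanishing coefficients and a second parameter, with
better degree bounds and a few necessary corrections.
\end{abstract}

\maketitle

\section{Introduction}

The identity
\begin{equation}\label{eq:BO}
\sum_{i,j}|i^2-j^2|\binom{2n}{n+i}\binom{2n}{n+j}=2n^2{\binom{2n}n}^2
\end{equation}
was found by Brent and Osborn \cite{BO} in connection with Hadamard's maximal
determinant problem, and Prodinger \cite{Pr} soon gave a short proof of it.
Brent, Ohtsuka, Osborn and Prodinger \cite{BOOP} then proved or conjectured
many further evaluations within the family
\begin{equation}\label{eq:B}
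B(n,m)=\sum_{i,j}|i^sj^t(j^k-i^k)^\beta|\binom{2n}{n+i}\binom{2m}{m+j},
\end{equation}
where $s,t,k,\beta$ are non-negative integers. Individual cases can be
verified by the algorithm of Bostan, Lairez and Salvy \cite{BLS}, and some have
multidimensional extensions, due to Brent, Krattenthaler and Warnaar \cite{BKW}.

The general result is that of Krattenthaler and Schneider \cite{KS}: the sum
$B(n,n)$ is always a linear combination of
\begin{equation}\label{eq:four}
\binom{4n}{2n},\qquad{\binom{2n}n}^2,\qquad4^n\binom{2n}n,\qquad16^n
\end{equation}
with coefficients rational in~$n$. For $\beta=1$, their Theorems~15--18 specify
the denominators, bound the degrees, say which coefficients vanish, and in
several cases allow $m\ne n$. These theorems come from a study of
\begin{equation}\label{eq:W}
W_{s,t}(n,m)=\sum_{0\le i\le j}i^sj^t\binom{2n}{n+i}\binom{2m}{m+j}
\end{equation}
in their Propositions~9 and~11. The method is to lower the exponents $s$ and
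$t$ at the price of shifting $n$ and~$m$. Since the two shifts are independent,
one needs $W_{0,0}(n-a,n-b)$ with $a\ne b$ even when $m=n$. The evaluation of
this sum \cite[Lemma~1]{KS} is the hard step. It is carried out once with the
package {\tt Sigma} and once by contour integration.

Our aim is to show that this step can be left out altogether. We lower the
exponents while keeping $n$ and $m$ \emph{fixed}. Once its mean has been
subtracted from a power of $j$, the inner sum telescopes. Doing this in both
variables leaves only single sums and a multiple of
$$
\sum_{i,j}\sgn(|j|-|i|)\binom{2n}{n+i}\binom{2m}{m+j},
$$
and for $m=n$ this last sum is zero by antisymmetry.

The telescoping identity is Lemma~\ref{lem:tele} in Section~\ref{sec:fund}.
In Section~\ref{sec:single} we apply it to single sums.
Section~\ref{sec:main} contains the reduction just described
(Proposition~\ref{prop:D}) and the evaluation of \eqref{eq:W}
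(Proposition~\ref{prop:W}). The theorem of Krattenthaler and Schneider, in
refined form and for every $\beta$, is proved in Section~\ref{sec:abs}
(Theorems~\ref{thm:nn} and~\ref{thm:nm}). No result of \cite{KS} is used.
We obtain all assertions of Propositions~9 and~11 and Theorems~15--18 of
\cite{KS}, except for some denominators in Proposition~9 and the degree bounds
for four small sums. These are incorrect as printed, and
Remark~\ref{rem:compare} gives counterexamples and corrections.

The one-dimensional tools are not new. Lemma~\ref{lem:tele} is an instance of
the parity-preserving polynomial reduction of Hou, Mu and Zeilberger
\cite{HMZ}. That polynomials of mean zero have incomplete binomial sums in
closed form, as in Lemma~\ref{lem:tail}, is the theme of Diaconis and Zabell
\cite{DZ} and goes back to de~Moivre; see also Elezovi\'c \cite{El}. The
corresponding complete sums were evaluated by Tuenter \cite{Tu}. The sums in
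Lemma~\ref{lem:diag} occur in \cite[Lemma~13]{KS} and, for $m=n$, in
\cite{CC,GZ}; the recurrence \eqref{eq:e} is a special case of one in
\cite{BOOP}. The sign averaging at the start of the proof in
Section~\ref{sec:abs} follows \cite{KS}. What we add is the use of these tools
to collapse the double sum.

\section{The fundamental lemma}\label{sec:fund}

Throughout, $n$ and $m$ are non-negative integers, and
$$
N=n+m,\qquad b_n(i)=\binom{2n}{n+i},\qquad C_n=\binom{2n}n .
$$
Sums without a range run over all integers, $0^0=1$, and $\sgn0=0$.
Polynomials have rational coefficients, and their degree is the total degree.

We use two pairs consisting of a polynomial $u$ and an even weight $w$:
\begin{alignat}{2}
u(x)&=m+x,&\qquad w(j)&=b_m(j);\label{eq:pair1}\\
u(x)&=(n+x)(m+x),&\qquad w(j)&=b_n(j)\,b_m(j).\label{eq:pair2}
\end{alignat}
For a polynomial $P(x)$ and an integer $i$, put
$$
\tail P_i=P(i)w(i)+2\sum_{j>i}P(j)w(j).
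$$
In particular, $\tail P_0=\sum_jP(|j|)w(j)$.

\begin{lemma}\label{lem:tele}
Let $(u,w)$ be either pair, and let $r\ge0$. Write
$$
u(x)(x-\tfrac12)^r=G_r(x)+H_r(x),
$$
where $G_r$ collects the powers $x^e$ with $e\equiv r\pmod2$ and $H_r$ collects
the others. Then $\tail{H_r}_i=G_r(i)w(i)$ for all integers~$i$.
\end{lemma}

\begin{proof}
From $(m-j)b_m(j)=(m+j+1)b_m(j+1)$ we get $u(-j)w(j)=u(j+1)w(j+1)$ for all
integers $j$. Multiply this by $(j+\frac12)^r$. Since
$u(-x)(x+\frac12)^r=G_r(x)-H_r(x)$, the result is
$$
\big(G_r(j)-H_r(j)\big)w(j)=\big(G_r(j+1)+H_r(j+1)\big)w(j+1).
$$
Now sum over $j\ge i$.
\end{proof}

\section{Auxiliary results on single sums}\label{sec:single}

Each of the two pairs evaluates one of the sums
$$
M_q(m)=\sum_j|j|^q\,b_m(j),\qquad E_r(n,m)=\sum_j|j|^r\,b_n(j)b_m(j).
$$
We begin with \eqref{eq:pair1}.

\begin{lemma}\label{lem:tail}
Let $w=b_m$. For each $q\ge0$ there are polynomials $\mu_q(m)$ and $g_q(m,x)$
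such that, for all $m$ and $i$,
\begin{equation}\label{eq:tail}
\tail{x^q-\mu_q(m)}_i=g_q(m,i)\,b_m(i).
\end{equation}
The polynomial $\mu_q$ has degree at most $q/2$ and is zero for odd~$q$. Every
monomial $m^ax^e$ of $g_q$ satisfies $e\in\{q-1,q-3,\dots\}$ and $2a+e\le q+1$.
\end{lemma}

\begin{proof}
Take $\mu_0=1$ and $g_0=0$. For $q\ge1$, expansion of
$(m+x)(x-\frac12)^{q-1}$ gives
$$
H_{q-1}(x)=x^q-\sum_{1\le l\le q/2}\lambda_l\,x^{q-2l},
$$
while $G_{q-1}$ is a combination of $x^{q-1},x^{q-3},\dots$. The $\lambda_l$
and the coefficients of $G_{q-1}$ have degree at most $1$ in~$m$. Define
$$
\mu_q=\sum_l\lambda_l\,\mu_{q-2l},\qquad
g_q=G_{q-1}+\sum_l\lambda_l\,g_{q-2l}.
$$
Then $x^q-\mu_q=H_{q-1}+\sum_l\lambda_l(x^{q-2l}-\mu_{q-2l})$, and all claims
follow from Lemma~\ref{lem:tele} by induction on~$q$.
\end{proof}

For example, $g_1=m$, $\mu_2=m/2$ and $g_2=(m-\frac12)x$. With
$\nu_q(m)=g_q(m,0)$, the case $i=0$ of \eqref{eq:tail} and the binomial theorem
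give
\begin{equation}\label{eq:M}
M_q(m)=\mu_q(m)\,4^m+\nu_q(m)\,C_m .
\end{equation}
Here $\nu_q$ has degree at most $(q+1)/2$ and is zero for even $q$, so only one
of the two terms is present.

To keep track of denominators, we write
$$
\Pi_h(z)=(z-1)(z-3)\cdots(z-2h+1),\qquad
z^{\underline h}=z(z-1)\cdots(z-h+1).
$$
Both products have $h$ factors. For a polynomial $Q$, let $\R_\delta[Q]$ be the
space of quotients $P/Q$ with $P$ a polynomial of degree at most
$\delta+\deg Q$. It grows when $Q$ is replaced by a multiple. An identity
involving such a quotient is asserted whenever $Q\ne0$. Note that $\Pi_h(z)$
never vanishes at an even integer~$z$.

\begin{lemma}\label{lem:diag}
We have
\begin{alignat}{2}
E_{2h}(n,m)&\in\R_h[\Pi_h(2N)]\,C_N&\qquad&(h\ge0),\label{eq:Eeven}\\
E_{2h-1}(n,m)&\in\R_h[N^{\underline h}]\,C_nC_m&&(h\ge1),\label{eq:Eodd}\\
E_{2h-1}(n,n)&\in\R_h[\Pi_{\fl{h/2}}(2n)]\,C_n^2&&(h\ge1).\label{eq:Enn}
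\end{alignat}
\end{lemma}

\begin{proof}
The Chu--Vandermonde sum gives $E_0=C_N$. For the pair \eqref{eq:pair2} we have
$u(x)=x^2+Nx+nm$, so $H_r$ has leading term $(N-\frac r2)x^{r+1}$. Thus
Lemma~\ref{lem:tele} with $i=0$ reads
\begin{equation}\label{eq:Erec}
(N-\tfrac r2)E_{r+1}=\sum_{1\le l\le(r+1)/2}\gamma_l\,E_{r+1-2l}
+G_r(0)\,C_nC_m ,
\end{equation}
where the $\gamma_l$ and $G_r(0)$ are polynomials in $n,m$ of degree at
most~$2$, and $G_r(0)=0$ for odd~$r$. Induction on $h$ gives \eqref{eq:Eeven}
(take $r=2h-1$) and \eqref{eq:Eodd} (take $r=2h-2$). The first instances of
\eqref{eq:Erec} are
$$
NE_1=nm\,C_nC_m,\quad (2N-1)E_2=nm\,C_N,\quad
(N-1)E_3=(nm-\tfrac N4)E_1+\tfrac{nm}4C_nC_m .
$$

For \eqref{eq:Enn}, put $e_h(n)=E_{2h-1}(n,n)/C_n^2$. By the last display and
$e_h(0)=0$, we have $e_1(n)=n/2$ and $e_2(n)=n^3/(4n-2)$ for all $n\ge0$.
Squaring the identity
\begin{equation}\label{eq:shift}
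(n^2-j^2)\,\frac{b_n(j)}{C_n}=n^2\,\frac{b_{n-1}(j)}{C_{n-1}}\qquad(n\ge1),
\end{equation}
multiplying by $|j|^{2h-1}$ and summing over $j$, we find
\begin{equation}\label{eq:e}
e_{h+2}(n)=2n^2e_{h+1}(n)-n^4e_h(n)+n^4e_h(n-1).
\end{equation}
This also holds for $n=0$, where the last term is read as zero. Since
$\Pi_{a+1}(2n)=(2n-1)\Pi_a(2n-2)$, induction shows that
$\Pi_{\fl{h/2}}(2n)e_h(n)$ is a polynomial in~$n$. The bound on its degree
follows from \eqref{eq:Eodd} with $m=n$ large.
\end{proof}

\section{Main results}\label{sec:main}

All our double sums will be expressed through
$$
D_{p,q}(n,m)=\sum_{i,j}|i|^p|j|^q\sgn(|j|-|i|)\,b_n(i)b_m(j).
$$
Exchanging $i$ and $j$ shows that
\begin{equation}\label{eq:anti}
D_{p,q}(n,m)=-D_{q,p}(m,n),\qquad\text{and hence}\qquad D_{0,0}(n,n)=0 .
\end{equation}
We abbreviate $M_p(n)M_q(m)$ to $M_pM_q$.

For $d\ge0$ and $h=\fl{d/2}$, let $\V_d$ be the vector space of functions
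$F(n,m)$ such that
\begin{itemize}
\item for odd $d$: \ $F\in\R_{h+1}[\Pi_h(2N)]\,C_N$;
\item for even $d$: \ $F\in\R_{h+1}[N^{\underline h}]\,C_nC_m$ \ and \
$F(n,n)\in\R_{h+1}[\Pi_{\fl{h/2}}(2n)]\,C_n^2$.
\end{itemize}
Three facts are immediate from Section~\ref{sec:single}. In them, $P$ denotes a
polynomial in $n$ and~$m$.
\begin{enumerate}
\item[(a)] If $r\in\{d-1,d-3,\dots\}$ and $2\deg P+r\le d+1$, then
$PE_r\in\V_d$.
\item[(b)] If $d$ is even and $\deg P\le h+1$, then $PC_nC_m\in\V_d$. In
particular, $M_pM_q\in\V_{p+q}$ if $p$ and $q$ are odd.
\item[(c)] The space $\V_d$ is invariant under $n\leftrightarrow m$, and
$\mu_q(m)\V_d\subseteq\V_{d+q}$.
\end{enumerate}

\begin{proposition}\label{prop:D}
For $p,q\ge0$, put $\varepsilon_{p,q}=\frac12\big((-1)^q-(-1)^p\big)$. Then
$$
D_{p,q}\equiv\varepsilon_{p,q}\,M_pM_q+\mu_p(n)\mu_q(m)\,D_{0,0}
\pmod{\V_{p+q}} .
$$
The last term is zero if $m=n$, or if $p$ or $q$ is odd.
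\end{proposition}

\begin{proof}
Let $w=b_m$. For a polynomial $P(x)$ and $i\ge0$, comparison of the
coefficients of each $P(j)$ shows that
$$
\sum_jP(|j|)\sgn(|j|-i)\,b_m(j)=2\tail P_i-\tail P_0-\delta_{i,0}P(0)C_m .
$$
Take $P=x^q-\mu_q(m)$ and apply \eqref{eq:tail}. Then replace $i$ by $|i|$,
multiply by $|i|^pb_n(i)$, and sum over~$i$. This gives
\begin{multline}\label{eq:key}
D_{p,q}-\mu_q(m)D_{p,0}=2\sum_i|i|^pg_q(m,|i|)\,b_n(i)b_m(i)\\
-M_p(n)\,\nu_q(m)C_m-0^p\big(0^q-\mu_q(m)\big)C_nC_m .
\end{multline}
The sum over $i$ lies in $\V_{p+q}$ by Lemma~\ref{lem:tail} and~(a). The last
term is zero unless $p=0$ and $q$ is even, and then it lies in $\V_{p+q}$
by~(b). Therefore
$$
D_{p,q}\equiv\mu_q(m)D_{p,0}-M_p(n)\,\nu_q(m)C_m\pmod{\V_{p+q}} .
$$
Applied to $D_{0,p}(m,n)$, this congruence together with \eqref{eq:anti} and
(c) yields
$$
D_{p,0}\equiv\mu_p(n)D_{0,0}+4^m\nu_p(n)C_n\pmod{\V_p} .
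$$
We substitute the second congruence into the first, using (c), and obtain
$$
D_{p,q}\equiv\mu_p(n)\mu_q(m)D_{0,0}
+\nu_p(n)C_n\,\mu_q(m)4^m-M_p(n)\,\nu_q(m)C_m\pmod{\V_{p+q}} .
$$
By \eqref{eq:M}, the last two terms add up to $\varepsilon_{p,q}M_pM_q$ unless
$p$ and $q$ are both odd. In that case they add up to $-M_pM_q$, which lies in
$\V_{p+q}$. The final assertion follows from \eqref{eq:anti} and
Lemma~\ref{lem:tail}.
\end{proof}

The sums \eqref{eq:W} can now be read off.

\begin{proposition}\label{prop:W}
Let $s,t\ge0$, $d=s+t$, $h=\fl{d/2}$ and $h'=\cl{d/2}$. Suppose that $m=n$, or
that $s$ and $t$ are not both even. Then
$$
W_{s,t}(n,m)=\rho_1C_N+\rho_2C_nC_m
+\tfrac14\big(\nu_s(n)+0^s\big)\mu_t(m)\,4^mC_n
+\tfrac18\mu_s(n)\mu_t(m)\,4^N
$$
with $\rho_1\in\R_{h'}[\Pi_h(2N)]$ and $\rho_2\in\R_{h+1}[N^{\underline{h'}}]$.
If $m=n$, we may take $\rho_2\in\R_{h+1}[\Pi_{\fl{h'/2}}(2n)]$, and
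$\rho_2=\frac38$ when $s=t=0$.
\end{proposition}

\begin{proof}
We have
\begin{equation}\label{eq:8W}
8W_{s,t}=D_{s,t}+M_sM_t+2E_d+2\cdot0^sC_nM_t(m)+3\cdot0^dC_nC_m .
\end{equation}
Indeed, the right-hand side counts the term $(i,j)$ of \eqref{eq:W} eight times
if $0<i<j$, then $4+4$ times if $0<i=j$ or $0=i<j$, and $1+2+2+3$ times at the
origin. Pairs with $i>j\ge0$ are not counted. By Proposition~\ref{prop:D},
\eqref{eq:M} and (b), the sum $D_{s,t}+M_sM_t$ equals
$$
2\nu_s(n)\mu_t(m)\,4^mC_n+\mu_s(n)\mu_t(m)\,4^N
$$
plus an element of $\V_d$. For the remaining terms of \eqref{eq:8W}, use
Lemma~\ref{lem:diag} and \eqref{eq:M}. The value $\frac38$ comes from
\eqref{eq:8W} and \eqref{eq:anti}.
\end{proof}

\section{Summation formulae for the sums with absolute values}\label{sec:abs}

We return to \eqref{eq:B}. In this section $s,t,k,\beta$ are arbitrary
non-negative integers, and
$$
d=s+t+k\beta,\qquad h=\fl{d/2}.
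$$
We state the result for $m=n$ and the one for independent parameters, and then
prove the two together. The $U_i$ and $V_i$ below are polynomials that depend
on $s,t,k,\beta$.

\begin{theorem}\label{thm:nn}
{\em(1)} If $d$ is odd, then for all $n\ge0$
$$
B(n,n)=\frac{U_1(n)}{(4n-1)(4n-3)\cdots(4n-2h+1)}\binom{4n}{2n}
+U_3(n)\,4^n\binom{2n}n ,
$$
with $\deg U_1\le2h+1$ and $\deg U_3\le h+1$. If $s$ and $t$ are even, then
$U_3=0$.

{\em(2)} If $d$ is even, then for all $n\ge0$
$$
B(n,n)=\frac{U_2(n)}{(2n-1)(2n-3)\cdots(2n-2\fl{h/2}+1)}{\binom{2n}n}^2
+U_4(n)\,16^n ,
$$
with $\deg U_2\le h+1+\fl{h/2}$ and $\deg U_4\le h$. If $k$ is even and $\beta$
is odd, then $U_4=0$.
\end{theorem}

\begin{theorem}\label{thm:nm}
{\em(1)} If $d$ is odd, then for all $n,m\ge0$
$$
B(n,m)=\frac{V_1(n,m)}{\Pi_h(2n+2m)}\binom{2n+2m}{n+m}
+V_3(n,m)\,4^m\binom{2n}n+V_4(n,m)\,4^n\binom{2m}m ,
$$
with $\deg V_1\le2h+1$ and $\deg V_3,\deg V_4\le h+1$. If $s$ is even, then
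$V_3=0$. If $t$ is even, then $V_4=0$.

{\em(2)} If $d$ is even and $s$ and $t$ are odd, then
$$
B(n,m)=\frac{V_2(n,m)}{(n+m-1)(n+m-2)\cdots(n+m-h+1)}\binom{2n}n\binom{2m}m
$$
whenever the denominator is not zero, with $\deg V_2\le2h$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:nn} and~\ref{thm:nm}]
{\sc Step 1: removing the absolute value.}
For $0\le l\le\beta$, write $p=s+kl$ and $q=t+k(\beta-l)$, so that $p+q=d$. We
claim that $B=\sum_l\binom\beta lX_l$, where
\begin{equation}\label{eq:X}
X_l=\begin{cases}
(-1)^lM_pM_q,&\text{$\beta$ even, $kl$ even},\\
0,&\text{$\beta$ even, $kl$ odd},\\
(-1)^lD_{p,q},&\text{$\beta$ odd, $k$ even},\\
\frac12\big((-1)^lD_{p,q}+M_pM_q\big),&\text{$\beta$ odd, $k$ odd}.
\end{cases}
\end{equation}
For even $\beta$, expand $(j^k-i^k)^\beta$; the terms with odd $kl$ cancel
under $i\to-i$. For odd $\beta$, put $x=|i|$ and $y=|j|$. If $k$ is even, then
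$|j^k-i^k|^\beta=(y^k-x^k)^\beta\sgn(y-x)$. If $k$ is odd, the average of
$|j^k-i^k|^\beta$ over the two signs of $i$ is
$$
\tfrac12\big((y^k-x^k)^\beta\sgn(y-x)+(y^k+x^k)^\beta\big).
$$
In both cases the binomial theorem gives \eqref{eq:X}.

\medskip\noindent{\sc Step 2: odd $d$.}
Exactly one of $p$ and $q$ is odd. By Proposition~\ref{prop:D}, each $X_l$ is
congruent modulo $\V_d$ to a constant multiple of $M_pM_q$. By \eqref{eq:M},
this product is a polynomial of degree at most $h+1$ times $4^mC_n$ (if $p$ is
odd) or $4^nC_m$ (if $q$ is odd). This proves the formula in
Theorem~\ref{thm:nm}(1).

If $s$ is even and $p$ is odd, then $k$ and $l$ are odd. If $t$ is even and $q$
is odd, then $k$ and $\beta-l$ are odd. In either situation, $X_l=0$ for even
$\beta$. For odd $\beta$ we have $(-1)^l\varepsilon_{p,q}=-1$, so that
$X_l\in\V_d$. This proves the statements on $V_3$ and $V_4$. Setting $m=n$
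gives Theorem~\ref{thm:nn}(1).

\medskip\noindent{\sc Step 3: even $d$ and $m=n$.}
Now $\varepsilon_{p,q}=0$, so Proposition~\ref{prop:D} shows that
$D_{p,q}(n,n)$ has the form of the first term in Theorem~\ref{thm:nn}(2). By
(b), so has $M_pM_q$ if $p$ and $q$ are odd. If they are even, then
$M_pM_q=\mu_p(n)\mu_q(n)16^n$. For even $k$ and odd $\beta$, no product
$M_pM_q$ occurs in \eqref{eq:X}. This completes the proof of
Theorem~\ref{thm:nn}.

\medskip\noindent{\sc Step 4: even $d$ and odd $s,t$.}
Here $k\beta$ is even, and $p$ and $q$ are odd in every non-zero $X_l$. Hence
$B\in\V_d$, and it only remains to remove the factor $N$ from the denominator
$N^{\underline h}$. Each $M_pM_q$ is a polynomial multiple of $C_nC_m$, which
settles the case of even~$\beta$. For odd $\beta$, by \eqref{eq:key}, the sum
$B$ differs by such a multiple from
\begin{equation}\label{eq:K}
2\sum_iK(m,|i|)\,b_n(i)b_m(i),\qquad\text{where}\quad
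K(m,x)=\sum_l(-1)^l\binom\beta lx^pg_q(m,x).
\end{equation}
Taking $i=m$ in \eqref{eq:tail} gives $g_q(m,m)=m^q$, so
$K(m,m)=m^d(1-1)^\beta=0$. As $K$ is odd in $x$, it follows that
$K=(m^2-x^2)\widetilde K$, where $\widetilde K$ is odd in $x$ and has degree at
most $2h-3$ in~$x$. For $m\ge1$, identity \eqref{eq:shift} turns the sum in
\eqref{eq:K} into
$$
\frac{2m^2C_m}{C_{m-1}}\sum_i\widetilde K(m,|i|)\,b_n(i)b_{m-1}(i)
=\frac{m^2P(n,m)}{(N-1)^{\underline{h-1}}}\,C_nC_m .
$$
Here $P$ is a polynomial, by \eqref{eq:Eodd} with $m-1$ in place of~$m$. For
$m=0$, both the sum in \eqref{eq:K} and the last expression vanish. This gives
the required denominator, and $B\in\V_d$ gives $\deg V_2\le(h+1)+(h-1)$.
\end{proof}

\begin{remark}\label{rem:compare}
(1) The proof is constructive. For instance, \eqref{eq:key} gives
$$
D_{p,1}=2mE_p-M_pM_1,\qquad
D_{0,2}(n,n)=(2n-1)E_1(n,n)+\tfrac n2C_n^2=n^2C_n^2 ,
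$$
and the second formula is equivalent to \eqref{eq:BO}. Together with
$g_3=(m-1)x^2+m^2$, the same computations yield
\begin{align}
\sum_{i,j}|j-i|\,b_n(i)b_n(j)&=2n\,C_{2n},\label{eq:x1}\\
\sum_{i,j}|i(j-i)|\,b_n(i)b_n(j)&=n^2C_n^2+\tfrac n4\,16^n,\label{eq:x2}\\
\sum_{i,j}|ij(j-i)|\,b_n(i)b_n(j)
&=n^2\,4^nC_n-\frac{2n^3}{4n-1}\,C_{2n},\label{eq:x3}\\
\sum_{i,j}|ij(j^2-i^2)|\,b_n(i)b_n(j)
&=\frac{2n^3(n-1)}{2n-1}\,C_n^2 .\label{eq:x4}
\end{align}
The coefficients in such formulae are unique. Indeed, by Stirling's formula,
the functions \eqref{eq:four} are asymptotic to $16^n$ times $(2\pi n)^{-1/2}$,
$(\pi n)^{-1}$, $(\pi n)^{-1/2}$ and~$1$. Since $\sqrt2$ and $\pi$ are
irrational, they are linearly independent over $\mathbb Q(n)$.

\medskip
(2) We compare our theorems with Theorems~15--18 of \cite{KS}. Let $\beta=1$,
let $k\ge1$ (the sum is zero for $k=0$), and put
$L=\fl{s/2}+\fl{t/2}+\fl{k/2}$. With $d$ as in the table below,
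Theorems~\ref{thm:nn} and~\ref{thm:nm} give exactly the denominators and the
vanishing coefficients stated there. The last two columns bound the degree of
the coefficients, counted as numerator degree minus denominator degree. Where
\cite{KS} has several bounds for one row, we list the smallest.
$$
\begin{array}{c|c|c|c|c}
k&s,\ t&d&\text{our bound }h+1&\text{bound in \cite{KS}}\\\hline
\text{even}&\text{both even}&2L&L+1&2L\\
\text{even}&\text{mixed}&2L+1&L+1&2L+1\\
\text{even}&\text{both odd}&2L+2&L+2&2L\\
\text{odd}&\text{both even}&2L+1&L+1&2L\\
\text{odd}&\text{mixed}&2L+2&L+2&2L+1\\
\text{odd}&\text{both odd}&2L+3&L+2&2L+1
\end{array}
$$
Our bound is at least as strong except when $L=1$ in the third row or $L=0$ in
the last three rows. Up to exchanging $i$ and $j$, these are the sums
\eqref{eq:x1}--\eqref{eq:x4}. Their evaluations show that the listed bound of
\cite{KS} fails there and that ours is attained. The other bounds of \cite{KS}
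for these four sums are implied by ours.

\medskip
(3) Now put $L=\fl{s/2}+\fl{t/2}$. Proposition~\ref{prop:W} contains
Proposition~11 of \cite{KS} and the case of even $s,t$ of Proposition~9. It
contains the other cases of Proposition~9 once the denominators there are
corrected, with the degrees of the numerators raised accordingly. The
coefficient of $C_n^2$ needs the denominator $\Pi_{\cl{L/2}}(2n)$ rather than
$\Pi_{\fl{L/2}}(2n)$. For odd $s$ and $t$, the coefficient of $C_{2n}$ needs
$\Pi_{L+1}(4n)$ rather than $\Pi_L(4n)$. Both changes are necessary: by
\eqref{eq:8W}, the coefficient of $C_n^2$ in $W_{1,2}(n,n)$ is $n^3/(16n-8)$,
and
$$
W_{1,1}(n,n)=\frac{n^2}{4(4n-1)}\,C_{2n}+\frac{n^2}8\,C_n^2 .
$$
\end{remark}

\end{document}
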